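\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,bm}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}

\begin{document}
\title{Spin--Exchange Loss Zeros and Closed--Form Feshbach Resonances
in Cesium at Milligauss Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the milligauss Feshbach resonances of ${}^{133}$Cs are
accompanied by fields at which all spin--exchange losses vanish together.
In the channel $\ket{4,0;3,1}$, which can decay in five ways, this happens when
$\mu_BB/2$ equals the binding energy of the last triplet level.
The scattering length then equals the triplet one, whatever the singlet potential.
The cancellation is exact in the zero--range limit, where we find all such fields.
Up to an explicit small remainder, it also holds for the full isotropic
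Hamiltonian of any bosonic alkali atom, at any field strength.
We then solve in closed form a contact model with no fitted parameter.
It accounts for the nine resonances found earlier by coupled--channels
calculations, identifies a missing tenth one as overdamped,
and places a further resonance at $170\,\mathrm{mG}$.
\end{abstract}

\maketitle

Feshbach resonances give experimental control over the interactions in ultracold
gases~\cite{chinRMP}. For atoms in excited hyperfine states this control is
limited by inelastic collisions. Cesium is a remarkable case.
Its triplet potential has a level bound by only a few kHz, and Papoular
\emph{et al.}\ discovered that this level causes resonances between $f=4$ and $f=3$
atoms at a few milligauss~\cite{papoular}.
Their coupled--channels calculation gave three resonances for each total spin
projection $M=1,2,3$. They expected a fourth one for $M=1$, did not find it,
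and suggested that it was too narrow.
Later experiments followed the resonances in energy, associating them with
individual closed channels~\cite{gensemer}, and compared their phase shifts with
improved numerical calculations~\cite{bennett}.

Near a resonance, Fano interference~\cite{fano} can reduce the losses~\cite{hutson}.
With a single outgoing inelastic channel it can cancel them at any coupling
strength, at a field which depends on all the potentials~\cite{jie}.
With several outgoing channels, only one combination of them is generically
suppressed and the total loss does not vanish~\cite{hutson}.

We go beyond these results in two ways.
First, we prove that the spin structure of alkali pairs makes the Fano zeros of
\emph{all} outgoing channels coincide, at a field fixed by the triplet potential alone.
This applies to one of the three channels studied in Ref.~\cite{papoular}.
It does not require nearly equal singlet and triplet scattering lengths,
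which is the known origin of the slow spin exchange in ${}^{87}$Rb~\cite{rb}.
Second, the same spin structure makes the low--field problem tridiagonal.
This gives the scattering length and the elastic $S$--matrix element in closed form,
including the resonances that had not been located.

\emph{Singlet content of the collision channels.}---
As in Ref.~\cite{papoular}, we consider $s$ waves and omit the spin--spin interaction:
\begin{equation}
H=\frac{p^2}{2\mu}+V_T(r)+J(r)P_S+H_{\rm at}\ .
\label{eq:H}
\end{equation}
Here $\mu$ is the reduced mass, $J=V_S-V_T$ is the difference between the singlet and
triplet potentials, and $P_S$ projects onto the electronic singlet.
The term $H_{\rm at}$ contains the hyperfine and Zeeman energies of the two atoms.

At any field, an atomic eigenstate with spin projection $m$ has the form
$\ket{a}=a_\uparrow\ket{{\uparrow},m-\frac12}+a_\downarrow\ket{{\downarrow},m+\frac12}$
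with real coefficients, the second label being the nuclear projection.
Let $\ket{b}$ be such a state with projection $n$, and set $M=m+n$ and $d=m-n$.
For bosons the two--atom spin state is symmetric, so an electronic singlet comes with an
antisymmetric nuclear state. We write
\[
[\delta]=\frac{\ket{{\uparrow\downarrow}}-\ket{{\downarrow\uparrow}}}{\sqrt2}\otimes
\frac{\ket{\nu,\nu'}-\ket{\nu',\nu}}{\sqrt2}\ ,
\]
where $\nu+\nu'=M$ and $\nu-\nu'=\delta$.
The states with $\delta>0$ are orthonormal, $[-\delta]=-[\delta]$, and $[0]=0$.
Expanding the symmetrized product $\ket{ab}$ gives
\begin{equation}
\sqrt2\,P_S\ket{ab}=a_\uparrow b_\downarrow\,[d-1]-a_\downarrow b_\uparrow\,[d+1]\ ,
\label{eq:PS}
\end{equation}
with only the normalization changed if $a=b$.

Thus the singlet states form a chain, and each channel touches at most two neighboring sites.
Channels with $|d|=1$ touch only the end site $[2]$, and channels with $d=0$ touch only $[1]$.
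Let $\ket{o}$ and $\ket{c}$ be two different channels built on the same pair of
projections, with $|m-n|\le1$ and $P_S\ket{c}\neq0$. It follows that
\begin{equation}
P_S\left(\ket{o}+\xi\ket{c}\right)=0
\label{eq:dark}
\end{equation}
for some real $\xi$. Our main example is
$\ket{o}=\ket{4,0;3,1}$ and $\ket{c}=\ket{4,1;3,0}$,
in the notation $\ket{f_1,m_1;f_2,m_2}$.

\emph{Cancellation of the spin--exchange losses.}---
Let the atoms collide in channel $o$ with kinetic energy $E>0$.
Let $u_E(r)$ be the real, energy--normalized scattering state of $V_T$,
with phase shift $\delta_T$.
Let $u_v(r)$ be a bound state of $V_T$, with binding energy $E_v$.
We choose the field such that the two thresholds satisfy
\begin{equation}
\Delta\equiv E_c(B)-E_o(B)=E+E_v\ .
\label{eq:line}
\end{equation}
Then, for every open channel $j$ and every constant $\eta$,
\begin{equation}
S_{jo}=e^{2i\delta_T}\delta_{jo}
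-2\pi i\,e^{i\delta_T}\bra{\Psi_j^-}\,J\,w\,P_S\ket{o}\ ,
\label{eq:exact}
\end{equation}
where $w=u_E-\eta u_v$ and the $\Psi_j^-$ are the exact energy--normalized
scattering states of $H$.

To prove this, consider $\Phi=u_E\ket{o}+\xi\eta\,u_v\ket{c}$.
By Eq.~(\ref{eq:line}), both terms are eigenfunctions of $H-JP_S$ with the same
energy $\mathcal E=E_o+E$. By Eq.~(\ref{eq:dark}),
\[
R\equiv(H-\mathcal E)\Phi=J\,(u_E-\eta u_v)\,P_S\ket{o}\ .
\]
Hence $e^{i\delta_T}[\Phi+(\mathcal E+i0-H)^{-1}R]$ solves the Schr\"odinger equation.
Since $u_v$ decays, its only incoming wave is that of channel $o$.
The first term contributes $e^{2i\delta_T}\delta_{jo}$ to the outgoing amplitudes.
The second contributes $-2\pi ie^{i\delta_T}\langle\Psi_j^-|R\rangle$,
as in the usual two--potential formula~\cite{taylor}. This is Eq.~(\ref{eq:exact}).

The same function $w$ enters all the amplitudes, and it matters only where $J\neq0$.
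There it can be made very small.
Let $\varphi(r,E)$ be the regular solution for $V_T$ with an energy--independent
normalization at the inner boundary, and write $u_E=N\varphi(r,E)$.
Choosing $\eta u_v=N\varphi(r,-E_v)$ gives
\begin{equation}
w(r)=\Delta\,N\int_0^1\partial_E\varphi(r,-E_v+t\Delta)\,dt\ .
\label{eq:w}
\end{equation}
Every inelastic amplitude therefore carries the factor $\Delta$, and so does the
deviation of $S_{oo}$ from its triplet value.
They all vanish exactly if the radial functions are taken to be independent of energy
within the exchange region, as in the frame--transformation method~\cite{burke}.
They also vanish for a separable exchange $J\propto\ket{h}\bra{h}$ with
$\langle h|u_v\rangle\ne0$, since $\eta$ can then be chosen to give $\langle h|w\rangle=0$.

Equations (\ref{eq:exact}) and (\ref{eq:w}) are exact for any bosonic alkali atom,
any triplet level and any field satisfying Eq.~(\ref{eq:line}).
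The size of the remainder can be estimated semiclassically.
One has $w/u_E\sim\Delta\tau/\hbar$, where $\tau$ is the time taken to cross the exchange region.
For Cs this region is $r\lesssim25\,a_0$ and $\tau\sim10\,\mathrm{ps}$.
With $\Delta/h\approx5\,\mathrm{kHz}$, the amplitudes are reduced by a factor of order
$10^{-6}$ or less, unless $\Psi_j^-$ is enhanced by an extremely narrow resonance at the same field.

\emph{Calculation of the scattering length.}---
We now turn to Cs at low fields.
We denote the channel $\ket{4,m;3,n}$ by $\ket{m}$, with $n=M-m$, and take $M\ge0$.
Negative $M$ is obtained by reversing the field.
The atomic coefficients reduce to
$a_{\uparrow,\downarrow}=\sqrt{(4\pm m)/8}$ and
$b_{\uparrow,\downarrow}=\mp\sqrt{(4\mp n)/8}$.
Equation (\ref{eq:PS}) becomes $P_S\ket{m}=W\ket{m}/\sqrt{128}$, with
\begin{equation}
\begin{gathered}
W\ket{m}=\sqrt\gamma\,[d-1]+\sqrt\sigma\,[d+1]\ ,\\
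\gamma=(4+m)(4+n)\ ,\quad \sigma=(4-m)(4-n)\ .
\end{gathered}
\label{eq:W}
\end{equation}

The kernel of $W$ consists exactly of the states with odd total spin $F$.
Indeed, antisymmetric states of two spins $7/2$ have even total spin, so odd $F$ is pure triplet.
For $M=1$, the channels $m=2,3,4$ map triangularly onto $[2]$, $[4]$, $[6]$.
Hence $W$ has rank 3 and annihilates none of $F=2,4,6$.
By rotational invariance the same holds for every $M$.
The channels $\ket{4,0;3,0}$ and $\ket{4,4;3,3}$ are pure triplet by themselves.
They decouple, and we leave them out.

The relevant wavelengths greatly exceed the mean scattering length
$\bar a$ of the van der Waals tail~\cite{gribakin}.
We therefore replace the interaction by a boundary condition at $r=\bar a$.
This is a multichannel version of the zero--range description of orbital Feshbach
resonances~\cite{zhang}. Our units of length, energy and field are
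\begin{equation}
\ell_T=a_T-\bar a\ ,\quad E_T=\frac{\hbar^2}{2\mu\ell_T^2}\ ,\quad
B_*=\frac{2E_T}{\mu_B}\ ,
\end{equation}
where $a_T$ is the triplet scattering length.
We set $b=B/B_*\ne0$ and $q^2=E/E_T$.
Neighboring thresholds differ by $\mu_BB/2$.
For the entrance channel $m_0$, the decay constants are thus
\begin{equation}
\kappa_m=\sqrt{(m-m_0)\,b-q^2}\ ,
\label{eq:kappa}
\end{equation}
with $\kappa_m=-i|\kappa_m|$ in open channels.

The Zeeman energy is negligible at short range, so the boundary condition conserves $F$.
It reads $\psi'=-L\psi$ with $L=\sum_FL_F\Pi_F$, where $\Pi_F$ projects onto total spin $F$.
For odd $F$ we have $L_F=1$.
The three even--$F$ constants contain all the information on $V_S$ and on the other
hyperfine manifolds. We leave them arbitrary, except that $\Im L_F>0$ because
these states can decay into two $f=3$ atoms.

Let $s=(r-\bar a)/\ell_T$ and $K=\mathrm{diag}(\kappa_m)$.
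The wavefunction is $e^{-iqs}-\tilde Se^{iqs}$ in the entrance channel and is
proportional to $e^{-\kappa_ms}$ in the others.
The boundary condition gives $(L-K)\psi(0)=2iq\ket{m_0}$. With
\begin{equation}
\chi=(L-K)^{-1}\ket{m_0}\ ,\qquad A=\chi_{m_0}\ ,
\end{equation}
the elastic $S$--matrix element and the scattering length are
\begin{equation}
S=e^{-2iq\bar a/\ell_T}(1-2iqA)\ ,\quad a=\bar a+\ell_TA|_{q=0}\ .
\label{eq:Sa}
\end{equation}
The imaginary part of $\chi^\dagger(L-K)\chi=A^*$ yields $1-|S|^2=4q\Gamma$, where
\begin{equation}
\Gamma=\chi^\dagger(\Im L)\chi+\sum_{\text{open }m\ne m_0}|\kappa_m||\chi_m|^2\ .
\label{eq:Gamma}
\end{equation}
At threshold, $-\Im\,a=\ell_T\Gamma$.
The same identity shows that $L-K$ is invertible.
A null vector would have odd $F$ and would obey $(1-K)\chi=0$.
As the $\kappa_m$ are distinct, it would be a single pure triplet channel,
and we have left those out.

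We can now find all the loss zeros.
\emph{The loss $\Gamma$ vanishes if and only if}
\begin{equation}
(m'-m_0)\,b=1+q^2
\label{eq:zeros}
\end{equation}
\emph{for a channel $m'$ such that $\{m_0,m'\}$ is one of the following pairs:}
\begin{equation}
\begin{array}{ll}
M=0: & \{-1,1\},\ \{-2,2\},\ \{-3,3\}\ ;\\
M=1: & \{0,1\}\ ;\\
M=3: & \{1,2\}\ ;\\
M=5: & \{2,3\},\ \{2,4\},\ \{3,4\}\ ;\\
M=6: & \{3,4\}\ .
\end{array}
\label{eq:pairs}
\end{equation}

Suppose first that $\Gamma=0$.
By Eq.~(\ref{eq:Gamma}), $\chi$ has odd $F$, so that $W\chi=0$ and $(1-K)\chi=\ket{m_0}$.
Hence $\chi_{m_0}=1/(1+iq)$, and any other nonzero component must have $\kappa_m=1$.
There is at most one such channel $m'$.
There is at least one, because $W\ket{m_0}\neq0$.
Therefore Eq.~(\ref{eq:zeros}) holds and $W\ket{m'}$ is parallel to $W\ket{m_0}$.
Conversely, if $\kappa_{m'}=1$ and $W(\ket{m_0}+\xi\ket{m'})=0$, then
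\begin{equation}
\chi=\frac{\ket{m_0}+\xi\ket{m'}}{1+iq}
\label{eq:chi}
\end{equation}
is the solution, and it has $\Gamma=0$.

It remains to list the parallel columns of $W$.
A column occupying two sites can only be parallel to its mirror image $d\to-d$.
Their components are $(\sqrt\gamma,\sqrt\sigma)$ and $-(\sqrt\sigma,\sqrt\gamma)$.
Since $\gamma-\sigma=8M$, they are parallel only for $M=0$.
The columns occupying one site are $d=\pm1$ (site $2$), $d=0$ (site $1$),
and $m=4$ (site $7-M$).
Collecting those which share a site completes the list (\ref{eq:pairs}).

The value of $a$ at a loss zero, and also its slope, are independent of the even--$F$ constants.
At $q=0$, Eq.~(\ref{eq:chi}) gives $A=1$.
Since $L$ is symmetric, $dA/db=\chi^{\mathsf T}(dK/db)\chi=\xi^2/(2b)$.
For $\ket{4,0;3,1}$, Eq.~(\ref{eq:W}) gives $\xi^2=20/12$, so that
\begin{equation}
a(B)=a_T+\frac56\,\ell_T\,\frac{B-B_*}{B_*}+O\!\left[(B-B_*)^2\right].
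\label{eq:slope}
\end{equation}
The real part of $a$ thus tunes linearly, whereas the loss grows only quadratically.
At $B_*$ the decays into $\ket{4,-1;3,2}$, into $\ket{4,-2;3,3}$, and into the three
channels with two $f=3$ atoms all vanish.
The channels $\ket{4,0;3,2}$ and $\ket{4,0;3,3}$ have no such field.

The values $a_T=2405\,a_0$ and $C_6=6890$~a.u.\ of Ref.~\cite{chin04} give
$\bar a=96.6\,a_0$, $E_T=h\cdot5.10\,\mathrm{kHz}$ and $B_*=7.28\,\mathrm{mG}$.
The binding energy $h\cdot3.7\,\mathrm{kHz}$ quoted in Ref.~\cite{bennett} for newer
potentials gives $B_*=5.3\,\mathrm{mG}$.
Locating the zero would measure this energy without reference to $V_S$.

\emph{Closed form and resonance positions.}---
The resonance positions, unlike the zeros, depend on the even--$F$ constants.
We fix these with a contact model.
We apply the singlet and triplet boundary conditions at $\bar a$, in the spirit of the
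degenerate--internal--states approximation~\cite{stoof}, and project onto the $(4,3)$ manifold.
With $\ell_S=a_S-\bar a$, where $a_S$ is the singlet scattering length, this gives
\begin{equation}
L=1+\frac{W^{\mathsf T}W}{\alpha}\ ,\qquad
\alpha=\frac{128\,\ell_S}{\ell_T-\ell_S}\ .
\label{eq:L}
\end{equation}
For $a_S=280\,a_0$~\cite{chin04} one finds $\alpha\approx11$, which is the value we use.
The projection drops the coupling to the other hyperfine manifolds, and we have no
a priori bound on the resulting error. We test it below against Ref.~\cite{papoular}.

Let $g$ be the diagonal matrix with elements $g_m=1/(1-\kappa_m)$.
Multiplying out shows that
\begin{equation}
(L-K)^{-1}=g-gW^{\mathsf T}T^{-1}Wg\ ,\quad T=\alpha+WgW^{\mathsf T}.
\label{eq:wood}
\end{equation}
The matrix $T$ acts on the singlet chain. By Eq.~(\ref{eq:W}) it is symmetric and tridiagonal.
For $M=1$,
\begin{align}
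T_{22}&=\alpha+10g_{-1}+20g_0+12g_1+18g_2\ ,\nonumber\\
T_{44}&=\alpha+6g_{-2}+18g_{-1}+10g_2+14g_3\ ,\nonumber\\
T_{66}&=\alpha+14g_{-2}+6g_3+8g_4\ ,\label{eq:T1}\\
T_{24}&=\sqrt{180}\,(g_{-1}+g_2)\ ,\quad T_{46}=\sqrt{84}\,(g_{-2}+g_3)\ .\nonumber
\end{align}
For $M=2$,
\begin{align}
T_{11}&=\alpha+8g_0+4g_1+24g_2\ ,\nonumber\\
T_{33}&=\alpha+5g_{-1}+24g_0+8g_2+21g_3\ ,\nonumber\\
T_{55}&=\alpha+21g_{-1}+5g_3+16g_4\ ,\label{eq:T2}\\
T_{13}&=\sqrt{192}\,(g_0+g_2)\ ,\quad T_{35}=\sqrt{105}\,(g_{-1}+g_3)\ .\nonumber
\end{align}
For $M=3$,
\begin{align}
T_{22}&=\alpha+4g_0+30g_1+6g_2+28g_3\ ,\nonumber\\
T_{44}&=\alpha+28g_0+4g_3+24g_4\ ,\label{eq:T3}\\
T_{24}&=\sqrt{112}\,(g_0+g_3)\ .\nonumber
\end{align}
In particular, the 14--channel problem for $\ket{4,0;3,1}$ reduces to
\begin{equation}
A=g_0-\frac{20\,g_0^2}{D}\ ,\quad
D=T_{22}-\frac{T_{24}^2}{T_{44}-T_{46}^2/T_{66}}\ .
\label{eq:A1}
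\end{equation}
At the loss zero $g_1$ diverges, and the entrance channel is cut off from the chain.

We now take $m_0=0$ and $q=0$. For $B>0$ we write $K=xQ$ with $x=\sqrt b$,
where $Q_m=\sqrt m$ for $m\ge0$ and $Q_m=-i\sqrt{|m|}$ for $m<0$.
The poles of $a$ are roots of $\det(L-xQ)$.
There are $8-M$ channels, only $Q_0$ vanishes, and $L_{00}>0$.
This polynomial therefore has degree exactly $7-M$.
Its roots lie in the closed first quadrant, because a null vector $v$ gives
$x=v^\dagger Lv/v^\dagger Qv$ with $L$ positive.

Reversing the field replaces $Q$ by $-iQ^*$.
Since $L$ is real, each root $x_j$ then becomes $ix_j^*$.
Hence one set of complex fields $B_j=B_*x_j^2$ describes both orientations.
The signed position of a resonance is $\Re B_j$ and its half--width is $\Im B_j$.
The number of roots is set by the number of channels, and it exceeds the number of
triplet states used for the counting in Ref.~\cite{papoular}.

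\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{This work} & \multicolumn{2}{c|}{Ref.~\cite{papoular} [mG]}\\
$M$ & $x_j$ & $B_j$ [mG] & calc. & meas.\\
\hline
1 & $0.617+0.008i$ & $2.8+0.07i$  & $2.7$  & \\
  & $0.906+0.091i$ & $5.9+1.2i$   & $5.1$  & \\
  & $1.473+0.124i$ & $15.7+2.7i$  & $16.5$ & $18\pm3$\\
  & $1.052+0.462i$ & $6.5+7.1i$   &        & \\
  & $0.241+1.394i$ & $-13.7+4.9i$ &        & \\
  & $1.349+2.873i$ & $-47+56i$    &        & \\
\hline
2 & $0.775+0.020i$ & $4.4+0.2i$   & $4.0$  & \\
  & $0.992+0.037i$ & $7.2+0.5i$   & $7.2$  & $8$\\
  & $1.974+0.011i$ & $28+0.3i$    & $22$   & $25$\\
  & $0.956+0.189i$ & $6.4+2.6i$   &        & \\
  & $0.770+2.853i$ & $-55+32i$    &        & \\
\hline
3 & $0.642$ & $3.0$ & $3.0$ & \\
  & $0.761$ & $4.2$ & $4.2$ & \\
  & $0.886$ & $5.7$ & $5.5$ & $5\pm1$\\
  & $4.832$ & $170$ &       & \\
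\hline
\end{tabular}
\caption{\label{tab}
All the poles of the contact model in the channels $\ket{4,0;3,M}$, for $\alpha=11$ and
$B_*=7.28\,\mathrm{mG}$. Each $x_j$ can be checked by substitution into $\det T=0$.
The half--widths $\Im B_j$ do not include hyperfine relaxation.}
\end{center}
\end{table}

Table~\ref{tab} lists the roots of these explicit equations.
As a check, their sum must equal the trace of $Q^{-1}\tilde L$ over $m\ne0$, where
$\tilde L_{mm}=L_{mm}-L_{0m}^2/L_{00}$.
This trace is $5.638+4.952i$, $5.466+3.110i$ and $7.121$ for $M=1$, $2$ and $3$.

Seven of the nine coupled--channels positions are reproduced to within $10\%$.
The eighth is our pole at $5.9\,\mathrm{mG}$ for $M=1$.
Reference~\cite{papoular} locates resonances by the minima of $\Im\,a$, and the
neighboring loss zero displaces this minimum.
Equation (\ref{eq:A1}) gives $-\Im A=0.033$, $0.040$ and $0.034$ at $x=0.80$, $0.85$ and $0.90$.
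The minimum is thus near $5.3\,\mathrm{mG}$, close to their $5.1\,\mathrm{mG}$.
The largest discrepancy, about $30\%$, concerns the highest $M=2$ resonance,
whose measured position lies between the two theoretical values.

The model gives a definite answer for the missing $M=1$ resonance.
There are four roots at positive field, and three of them match those of Ref.~\cite{papoular}.
The fourth is $(6.5+7.1i)\,\mathrm{mG}$. Its half--width exceeds its position,
so it is too broad, rather than too narrow, to be resolved.
It decays into the two open Zeeman channels.
A similar broad pole underlies the two lower $M=2$ peaks.

For $M=3$, the matrix $Q$ is nonnegative and has rank 4.
There are therefore four real positive roots, for any $\alpha>0$.
From Eqs.~(\ref{eq:wood}) and (\ref{eq:T3}),
\begin{equation}
A=\frac{11}{43}+\sum_{j=1}^4\frac{c_j}{1-x/x_j}\ ,
\end{equation}
with $c_j\approx0.006$, $0.010$, $0.28$ and $0.03$.
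Near a pole, $A\simeq-2c_jB_j/(B-B_j)$.
The resonance at $5.7\,\mathrm{mG}$ is about forty times stronger than the stronger of its two
lower neighbors, and it is the one that was observed.
The fourth resonance lies beyond the $100\,\mathrm{mG}$ range of Ref.~\cite{papoular}.
It is a natural assignment for the feature seen near $180\,\mathrm{mG}$ in this
channel~\cite{bennett}, although finite--range and finite--energy corrections
are no longer negligible there.

\emph{Finite collision energies and the fountain clock.}---
Equations (\ref{eq:kappa}), (\ref{eq:Sa}) and (\ref{eq:wood}) also hold for $q>0$.
They provide the resonant $S$--matrix element entering the clock shift.
In Ref.~\cite{papoular} this element was represented by a single Breit--Wigner form with
adjustable position and width.
Our expression includes all the overlapping poles and the opening of each Zeeman channel.

For $q\gg1$, at most one $\kappa_m$ is of order unity and the others are large.
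Eliminating the latter from $L-K$ leaves a resonance at $\kappa_m\simeq L_{mm}$, that is, at
$mb\simeq q^2+L_{mm}^2$.
There is one branch per closed channel, with slope $dE/dB=m\mu_B/2$.
This agrees with the assignment proposed in Ref.~\cite{gensemer}.

The loss zero moves with energy according to Eq.~(\ref{eq:zeros}), so that a thermal
distribution fills it in.
For $M=1$, $q=0$ and $x\to1$, Eq.~(\ref{eq:T1}) gives $D-12g_1\to16.0-24.7i$.
Expanding Eq.~(\ref{eq:A1}) in $1-\kappa_1$, we find to leading order
\begin{equation}
\Gamma\simeq0.86\,(b-1-q^2)^2\ .
\end{equation}
At temperature $\Theta$, the Maxwell distribution of $E$ has mean $\frac32k_B\Theta$ and
variance $\frac32(k_B\Theta)^2$.
For $k_B\Theta\ll E_T$, the thermal average of $\Gamma$ therefore has the minimum
$1.3\,(k_B\Theta/E_T)^2$, reached at $b=1+\frac32k_B\Theta/E_T$.
Since $E_T/k_B\approx250\,\mathrm{nK}$, the zero could not appear in the
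$900\,\mathrm{nK}$ cloud of Ref.~\cite{papoular}. It calls for temperatures of a few tens of nK.

The cancellation concerns spin exchange only.
The spin--spin interaction omitted from Eq.~(\ref{eq:H}) causes relaxation which is
unusually fast in Cs~\cite{soding}. It will leave a residual loss, which we have not calculated.
This relaxation is much slower for lighter atoms, to which
Eqs.~(\ref{eq:line})--(\ref{eq:w}) apply as well.

We have shown that all the spin--exchange amplitudes of an alkali pair with $|m-n|\le1$
cancel together when a partner channel has a pure triplet level at the collision energy.
For Cs in the low--field limit we have found every such zero, and obtained the scattering
length and its slope there without any assumption on the singlet interaction.
The underlying chain structure also yields a closed form for the milligauss resonances,
which accounts for the known peaks and locates the missing one.
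The zero in $\ket{4,0;3,1}$ offers a strongly interacting two--component mixture free of
interspecies spin exchange, and a direct measurement of the last triplet level of Cs$_2$.

\end{document}
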